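\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fb}{\mathfrak{b}}

\title{The Cohomology Ring of a Complex Supertorus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give minimal generators and relations for the whole cohomology ring $\rH^\bullet(M,\cO_M)$ of a complex supertorus with independent odd periods, in every dimension $m|n$. Bhatia, Ganguly, Jiang, Rabin and Sam had determined its additive structure and its subring $\rH^0$. The relations consist of one uniform linear identity, the translates of explicit binomials and monomials, and the odd Pl\"ucker relations. We also express the dimensions of the cohomology groups by Hankel determinants. For supertori with arbitrary periods we give a finite model of the ring and a sharp lower bound in each degree, and we determine exactly when the presentation remains valid.
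\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The structure sheaf of a complex torus has a very simple cohomology ring: it is the exterior algebra on $\rH^1$. For a supertorus even $\rH^0$ is an interesting ring, and it turns out that further generators are needed in every degree. The purpose of this paper is to find all of the generators and all of the relations.

Fix $m,n\ge1$, and let $\Lambda$ be the Grassmann algebra on symbols $\alpha_{ij}$, where $i\in[m]=\{1,\dots,m\}$ and $j\in[n]$. The supertorus $M$ is the quotient of $\C^{m|n}$, over $\Lambda$, by $2m$ translations. The first $m$ of them fix the odd coordinates $\theta_j$, and the others move them by the $\alpha_{ij}$; see Section~\ref{ss:supertori}.

Kim, Rabin and Rhoades \cite{KRR} determined the cohomology of $M$ when $m=1$. For general $m$, Bhatia, Ganguly, Jiang, Rabin and Sam \cite{BGJRS} decomposed each $\rH^p(M,\cO_M)$ as a representation of $\fgl(m)\times\fgl(n)$, described the Serre duality pairing, and presented the ring $\rH^0(M,\cO_M)$. Their decomposition passes through an isomorphism with Lie algebra cohomology which is not multiplicative on cochains, and they leave open the comparison of products in positive degrees \cite[Remark 4.1]{BGJRS}.

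To state our result, let $U$ and $V$ have bases $u_1,\dots,u_m$ and $v_1,\dots,v_n$, and let $e_1,\dots,e_m$ be the dual basis of $U^*$. Put
\[
W=U\oplus\C u_{m+1},\qquad E=\textstyle\bigwedge^\bullet(W\otimes V),\qquad \alpha_{ij}=u_i\otimes v_j,\qquad \theta_j=u_{m+1}\otimes v_j .
\]
Consider the differential graded algebra
\[
K={\textstyle\bigwedge^\bullet} U^*\otimes E,\qquad d\theta_j=\sum_{i}e_i\alpha_{ij},\qquad de_i=d\alpha_{ij}=0,
\]
in which the $e_i$ have cohomological degree one and commute with $E$. Using Dolbeault forms, we construct in Section~\ref{ss:dolbeault} an isomorphism of \emph{algebras}
\[
\rH^\bullet(M,\cO_M)\cong H:=\rH^\bullet(K).
\]
The group $L=\GL(U)\times\GL(V)$ acts on $K$ and $H$. We write $x_{ia}$ and $y_{jb}$ for the matrix units of $\fgl(U)$ and $\fgl(V)$.

For $I\subseteq[m]$ and $J\subseteq[n]$, let $e_I$, $\theta_J$ and $\alpha_{I,J}$ be the products, in lexicographic order, of the $e_i$, the $\theta_j$ and the $\alpha_{ij}$ with $i\in I$ and $j\in J$. The monomial
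\[
q_{I,J}=e_I\,\alpha_{I^c,J}\,\theta_J,\qquad I^c=[m]\setminus I,
\]
is a cocycle. If $|I|=p$ and $|J|=k$, its class generates an irreducible representation
\[
Q_{p,k}\cong \bS_{(k^{m-p},(-1)^p)}U\otimes\bS_{((m-p+1)^k)}V\ \subseteq\ \rH^p(M,\cO_M),
\]
where exponents denote repeated entries. For example, $Q_{1,0}=U^*$. The space $Q_{0,1}$ is spanned by the functions
\[
q_N=\sum_{\sigma\in\mathfrak S_{m+1}}\alpha_{1j_{\sigma(1)}}\cdots\alpha_{mj_{\sigma(m)}}\theta_{j_{\sigma(m+1)}}
\]
of \cite{BGJRS}, where $N=\{j_1,\dots,j_{m+1}\}$ is a multiset in $[n]$. Set
\[
\Sigma=\{(1,0),(0,1)\}\cup([m]\times[n]),
\]
and let $A$ be the free graded commutative algebra on $(U\otimes V)\oplus\bigoplus_{(p,k)\in\Sigma}Q_{p,k}$.

\begin{theorem}\label{thm:main}
Let $M$ be the supertorus of dimension $m|n$ over $\Lambda$.
\begin{itemize}
\item[(i)] The $\alpha_{ij}$, together with bases of the $Q_{p,k}$ for $(p,k)\in\Sigma$, form a minimal set of generators of the $\C$-algebra $\rH^\bullet(M,\cO_M)$.
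\item[(ii)] The kernel of $A\to\rH^\bullet(M,\cO_M)$ is generated by the following relations.
\begin{itemize}
\item[(R1)] For $(p,k)\in\Sigma$, $q\in Q_{p,k}$, $i\in[m]$ and $j\in[n]$,
\[
\sum_{a=1}^m\alpha_{aj}\,(x_{ia}q)+\sum_{b=1}^n\alpha_{ib}\,(y_{jb}q)=0.
\]
\item[(R2)] Let $(p,k),(p',k')\in\Sigma$ with $pk'+p'k>0$. If $p+p'\le m$ and $k+k'\le n$, choose disjoint sets $I,I'$ of sizes $p,p'$ and disjoint sets $J,J'$ of sizes $k,k'$, and take the $L$-translates of
\[
q_{I,J}\,q_{I',J'}=\pm\,\alpha_{I,J'}\,\alpha_{I',J}\,q_{I\cup I',J\cup J'}.
\]
The sign is the one which makes this an identity of monomials in $K$. Otherwise take $qq'=0$ for all $q\in Q_{p,k}$ and $q'\in Q_{p',k'}$.
\item[(R3)] For multisets $N_1,N_2$ of sizes $m,m+2$, summing with multiplicity,
\[
\sum_{j\in N_2}q_{N_1\cup\{j\}}\,q_{N_2\setminus\{j\}}=0.
\]
\end{itemize}
\item[(iii)] A minimal set of relations is given by bases of the spans of {\rm(R1)} and {\rm(R3)}, together with, for each unordered pair in {\rm(R2)}, relations whose left sides form a basis of the subspace $Q_{p,k}Q_{p',k'}$ of $A$.
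\end{itemize}
\end{theorem}

The part of this theorem in cohomological degree zero is \cite[Theorem 1.3]{BGJRS}. It was proved there by means of a desingularization over a Grassmannian, and our argument gives an independent proof. The main step is Proposition~\ref{prop:linear}, which says that (R1) alone presents the cohomology as a $\Lambda$-module. We read (R1) as the vanishing of a sum of two Jucys--Murphy operators. This forces two Young diagrams, one for $U$ and one for $V$, to grow in step with each other.

A formula for $\dim\rH^p(M,\cO_M)$ with no sum over partitions is also left open in the introduction of \cite{BGJRS}. We prove the following one in Section~\ref{ss:dim}.

\begin{theorem}\label{thm:dim}
Put
\[
c=\prod_{a=0}^{m-1}\frac{(n+a)!}{a!\,(m+n)!},\qquad
f_r(\ell,t)=\sum_{h>\ell}\binom{m+n}{h}(h-\ell)^r-t\sum_{h<\ell}\binom{m+n}{h}(h-\ell)^r.
\]
Then
\[
\sum_{p=0}^m t^p\dim\rH^p(M,\cO_M)=c\sum_{\ell=0}^{m+n}\binom{m+n}{\ell}\det\bigl(f_{i+j-1}(\ell,t)\bigr)_{1\le i,j\le m}.
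\]
\end{theorem}

Finally, we ask whether the independence of the odd periods can be dropped. Let $B$ be any finite-dimensional local supercommutative $\C$-algebra, and let $M_B$ be any supertorus of dimension $m|n$ over $B$. Its odd periods make $B$ a $\Lambda$-algebra.

\begin{theorem}\label{thm:base}
There is an isomorphism of $B$-algebras $\rH^\bullet(M_B,\cO)\cong\rH^\bullet(B\otimes_\Lambda K)$, and for every $p$,
\begin{equation}\label{eq:bound}
\dim\rH^p(M_B,\cO)\ \ge\ 2^{-mn}\dim B\cdot\dim\rH^p(M,\cO_M).
\end{equation}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $B$ is a free $\Lambda$-module;
\item[(b)] $B\otimes_\Lambda H\to\rH^\bullet(M_B,\cO)$ is an isomorphism, that is, the spaces $Q_{p,k}$ and the relations {\rm(R1)--(R3)} present $\rH^\bullet(M_B,\cO)$ over $B$;
\item[(c)] the $q_N$ generate $\rH^0(M_B,\cO)$ as a $B$-algebra;
\item[(d)] equality holds in \eqref{eq:bound} for $p=0$.
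\end{itemize}
When they hold, \eqref{eq:bound} is an equality for all $p$.
\end{theorem}

\noindent{\bf Related work.}
Up to signs, $K$ is the Chevalley--Eilenberg algebra of the nilradical of a parabolic subalgebra with block sizes $1,m,n$; see Remark~\ref{rmk:nilradical}. The additive cohomology of nilradicals is given by Kostant's theorem \cite{Kos}, and two-step examples are worked out in \cite{Sam}. Belkale and Kumar \cite[Theorem 43]{BK} relate their cup products to a degeneration of Schubert calculus, whose structure constants in type A factor into Littlewood--Richardson coefficients \cite{Ric,KP}. The auxiliary Proposition~\ref{prop:product} is the form which these results take here. We prove it directly, borrowing the degeneration argument from the criterion for Levi-movability in \cite{BK}. A similar nonvanishing problem for line bundles on flag varieties is solved in \cite{DR}.

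Our use of Jucys--Murphy operators follows \cite{OV,AS}, and the comparison with invariant forms is in the spirit of Nomizu's theorem \cite{Nom}.

\section{Background}

\subsection{Supertori}\label{ss:supertori}

Let $B$ be a finite-dimensional local supercommutative $\C$-algebra with maximal ideal $\fb$. Choose odd elements $a_{ij}\in B$, and an $m\times m$ matrix $\tau$ of even elements whose reduction $\tau^0$ modulo $\fb$ has invertible imaginary part. The group $G=\mathbb Z^{2m}$ acts on $\C^{m|n}$ over $B$ by
\[
S_i\colon (z_l,\theta_j)\mapsto(z_l+\delta_{il},\theta_j),\qquad
T_i\colon (z_l,\theta_j)\mapsto(z_l+\tau_{il},\theta_j+a_{ij}),\qquad i\in[m].
\]
The quotient is $M_B$. Its underlying space is a complex torus $X$, with covering map $\pi\colon\C^m\to X$, and its structure sheaf is $\pi_*(\cO_{\C^m}\otimes B[\theta])^G$. Any $2m$ translations which reduce to a lattice basis take this form after reordering and a $B$-linear change of coordinates. The supertorus $M$ is the case $B=\Lambda$, $a_{ij}=\alpha_{ij}$, $\tau=\tau^0$.

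Our algebras have both a cohomological degree and a parity. \emph{Graded commutative} means that $ff'=(-1)^{pp'+\epsilon\epsilon'}f'f$ for elements of degrees $p,p'$ and parities $\epsilon,\epsilon'$. The $e_i$ are even of degree one, and the $\alpha_{ij}$ and $\theta_j$ are odd of degree zero. Thus $Q_{p,k}$ has degree $p$ and parity $k(m-p+1)$.

A monomial of $K$ has \emph{bidegree} $(p,k)$ if it has degree $p$ in the $e_i$ and degree $k$ in the $\theta_j$. The differential has bidegree $(1,-1)$, so $H=\bigoplus H_{p,k}$. The $\alpha$-degree gives a further grading of $H$. We write $\int\colon K\to\C$ for the coefficient of the product of all the variables. Since $d$ lowers the $\theta$-degree, $\int$ descends to $H$.

\subsection{The Cauchy decomposition}

For a weakly decreasing sequence of integers $\kappa$, we write $\bS_\kappa U$ for the irreducible representation of $\GL(U)$ with highest weight $\kappa$. Let $\cP$ be the set of partitions $\lambda=(\lambda_1,\dots,\lambda_{m+1})$ with $\lambda_1\le n$. By the Cauchy identity \cite[Corollary 2.3.3]{Wey},
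\[
E=\bigoplus_{\lambda\in\cP}E_\lambda,\qquad E_\lambda\cong\bS_\lambda W\otimes\bS_{\lambda^T}V.
\]
Define $\lambda^\vee\in\cP$ by $\lambda^\vee_r=n-\lambda_{m+2-r}$. By equivariance, multiplication into the top degree of $E$ pairs $E_{\lambda^\vee}$ perfectly with $E_\lambda$, and trivially with the other summands. Littlewood--Richardson coefficients are denoted by $c_{\lambda\mu}^\nu$. The next lemma is standard.

\begin{lemma}\label{lem:Eproduct}
The product $E_\lambda E_\mu$ is the sum of the $E_\nu$ with $\nu\in\cP$ and $c_{\lambda\mu}^\nu\ne0$.
\end{lemma}

\begin{proof}
Let $C_\lambda$ be the $\bS_\lambda W$-isotypic component of $W^{\otimes|\lambda|}$, and let $\rho\colon W^{\otimes r}\otimes V^{\otimes r}\to\bigwedge^r(W\otimes V)$ be the natural surjection. Then $E_\lambda=\rho(C_\lambda\otimes V^{\otimes|\lambda|})$. Hence $E_\lambda E_\mu=\rho(C_\lambda\otimes C_\mu\otimes V^{\otimes r})$ with $r=|\lambda|+|\mu|$. Since $\rho(\sigma w\otimes v)=\pm\rho(w\otimes\sigma^{-1}v)$, we may replace $C_\lambda\otimes C_\mu$ by its $\mathfrak S_r$-span. By Schur--Weyl duality this span is the sum of the $C_\nu$ with $c_{\lambda\mu}^\nu\neq0$.
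\end{proof}

\subsection{Jucys--Murphy operators}\label{ss:JM}

We recall the facts we need from \cite{OV,AS}. They apply to $V$ as well as to $U$. Number the factors of $\sT=\bS_\kappa U\otimes U^{\otimes r}$ by $0,\dots,r$. For $1\le a<r$ let $\sigma_a$ exchange the factors $a$ and $a+1$, and for $1\le a\le r$ put
\[
Y_a=\sum_{0\le b<a}\ \sum_{i,l}x_{il}^{(b)}x_{li}^{(a)}.
\]
Here a superscript indicates the factor acted on. Then $\sigma_a$ commutes with $Y_b$ for $b\ne a,a+1$, and
\begin{equation}\label{eq:hecke}
Y_{a+1}=\sigma_aY_a\sigma_a+\sigma_a.
\end{equation}

A \emph{path} $\gamma$ is a sequence of dominant weights $\kappa=\kappa^0,\dots,\kappa^r$, each obtained from the previous one by adding a unit vector. If $\kappa^a=\kappa^{a-1}+\varepsilon_i$, the \emph{content} of this step is $c_a(\gamma)=\kappa^{a-1}_i+1-i$. A path is determined by its contents. Applying Pieri's rule one factor at a time gives
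\[
\sT=\bigoplus_\gamma\sT(\gamma),\qquad \sT(\gamma)\cong\bS_{\kappa^r}U.
\]

\begin{lemma}\label{lem:JM}
The operator $Y_a$ acts on $\sT(\gamma)$ by $c_a(\gamma)$. Suppose that $\delta=c_{a+1}(\gamma)-c_a(\gamma)$ satisfies $|\delta|\ge2$, and that $\hat\gamma$ is a path whose contents are those of $\gamma$ with $c_a$ and $c_{a+1}$ exchanged. Then $\sigma_a-\delta^{-1}$ maps $\sT(\gamma)$ isomorphically onto $\sT(\hat\gamma)$.
\end{lemma}

\begin{proof}
The Casimir element $\sum x_{il}x_{li}$ acts on $\bS_\eta U$ by $\sum_i\eta_i(\eta_i+m+1-2i)$. The operator $2Y_a$ is the Casimir of the factors $0,\dots,a$, minus that of the factors $0,\dots,a-1$, minus that of the factor $a$. This gives the first claim, so the $\sT(\gamma)$ are the joint eigenspaces of the $Y_a$.

By \eqref{eq:hecke} we have $Y_a\sigma_a=\sigma_aY_{a+1}-1$ and $Y_{a+1}\sigma_a=\sigma_aY_a+1$. Therefore $\sigma_a-\delta^{-1}$ exchanges the eigenvalues of $Y_a$ and $Y_{a+1}$ on vectors of $\sT(\gamma)$, and preserves the other eigenvalues. It is injective because $\sigma_a^2=1$. By symmetry, the two spaces have the same dimension.
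\end{proof}

\section{Cohomology of supertori}

\subsection{Dolbeault description of the cup product}\label{ss:dolbeault}

Write $K_B=B\otimes_\Lambda K$. Thus $K_B=\bigwedge^\bullet U^*\otimes B[\theta]$, with $d\theta_j=\sum_ie_ia_{ij}$.

\begin{proposition}\label{prop:model}
There is an isomorphism of graded $B$-algebras $\rH^\bullet(K_B)\cong\rH^\bullet(M_B,\cO)$.
\end{proposition}

\begin{proof}
Let $\cA^{0,\bullet}$ denote smooth forms of type $(0,\bullet)$. The sheaf of differential graded algebras $(\cA^{0,\bullet}_{\C^m}\otimes B[\theta],\bar\partial)$ resolves $\cO_{\C^m}\otimes B[\theta]$. We extend the action of $G$ to it. The element $S_i$ acts by translation. The element $T_i$ acts by translation through the $i$th row of $\tau^0$, followed by the exponential of the nilpotent even derivation
\[
\sum_l(\tau_{il}-\tau^0_{il})\frac{\partial}{\partial z_l}+\sum_ja_{ij}\frac{\partial}{\partial\theta_j}.
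\]
These automorphisms commute with each other and with $\bar\partial$. Hence the resolution descends to a multiplicative resolution $\cA$ of $\cO_{M_B}$ on $X$.

Filter $\cA$ by the powers of $\fb$. The filtration is finite, and its graded pieces are the complexes of fine sheaves $\cA_X^{0,\bullet}\otimes(\fb^r/\fb^{r+1})[\theta]$. So the terms of $\cA$ are acyclic, and taking global sections commutes with taking graded pieces. In particular $\Gamma(X,\cA)$ computes $\rH^\bullet(M_B,\cO)$ with its cup product \cite[Chapter II, \S6]{God}.

Define a row vector of even functions by
\[
(\xi_1,\dots,\xi_m)=(z-\bar z)\bigl(\tau-\overline{\tau^0}\bigr)^{-1}.
\]
Then $S_i\xi_l=\xi_l$ and $T_i\xi_l=\xi_l+\delta_{il}$. It follows that
\[
\hat e_i=-\bar\partial\xi_i,\qquad \hat\theta_j=\theta_j-\sum_i\xi_ia_{ij}
\]
are $G$-invariant, and $\bar\partial\hat\theta_j=\sum_i\hat e_ia_{ij}$. So $e_i\mapsto\hat e_i$, $\theta_j\mapsto\hat\theta_j$ defines a map of differential graded $B$-algebras $K_B\to\Gamma(X,\cA)$.

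Modulo $\fb$ we have $\hat\theta_j=\theta_j$, and the $\hat e_i$ form a basis of the constant $(0,1)$-forms. On each graded piece our map is therefore the inclusion of the constant forms into $\Gamma(X,\cA_X^{0,\bullet})$, tensored with a vector space. This is a quasi-isomorphism for every complex torus \cite[\S1]{Mum}, and the proposition follows.
\end{proof}

Put $X_i=\sum_j\alpha_{ij}\,\partial/\partial\theta_j$. This is the action on $E$ of the element of $\fgl(W)$ which sends $u_{m+1}$ to $u_i$ and kills $U$. Since $d=\sum_ie_iX_i$, the algebra $K$ is the Chevalley--Eilenberg algebra of the abelian Lie algebra $\mathfrak n$ spanned by these elements, with coefficients in $E$. Thus $\rH^\bullet(M,\cO_M)\cong\rH^\bullet(\mathfrak n,E)$ as rings.

\begin{remark}\label{rmk:nilradical}
Redefine the product $ff'$ in $K$ by the sign $(-1)^{\epsilon p'}$, where $\epsilon$ is the parity of $f$ and $p'$ is the degree of $f'$. Then all the variables anticommute, and $K$ becomes the Chevalley--Eilenberg algebra of the strictly block upper-triangular matrices with block sizes $1,m,n$. With this change of signs, Theorem~\ref{thm:main} also presents the cohomology ring of that Lie algebra.
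\end{remark}

\subsection{Products of the irreducible summands}

Each $K_\lambda=\bigwedge^\bullet U^*\otimes E_\lambda$ is a subcomplex of $K$. Write $H^p_\lambda$ for its $p$th cohomology, and put
\[
\lambda[p]=(\lambda_1,\dots,\lambda_{m-p},\ \lambda_{m-p+2}-1,\dots,\lambda_{m+1}-1).
\]
Kostant's theorem \cite[Theorem 5.14]{Kos}, as applied in \cite[Theorem 1.1 and \S3.4]{BGJRS}, says that
\begin{equation}\label{eq:kostant}
H^p_\lambda\cong\bS_{\lambda[p]}U\otimes\bS_{\lambda^T}V\qquad(\lambda\in\cP,\ 0\le p\le m).
\end{equation}
For fixed $p$ these irreducible representations are pairwise nonisomorphic. The scalars of $\GL(U)$ show that $H^p_\lambda$ has $\alpha$-degree $|\lambda|-\lambda_{m+1-p}$. Its $\theta$-degree is therefore $\lambda_{m+1-p}$, and
\begin{equation}\label{eq:Hpk}
H_{p,k}=\bigoplus_{\lambda\in\cP,\ \lambda_{m+1-p}=k}H^p_\lambda.
\end{equation}

\begin{proposition}\label{prop:product}
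Let $p+p'\le m$. Then $H^p_\lambda\cdot H^{p'}_\mu$ is the sum of the $H^{p+p'}_\nu$ over those $\nu\in\cP$ for which
\[
c_{\lambda\mu}^\nu\ne0\qquad\text{and}\qquad\nu_{m+1-p-p'}=\lambda_{m+1-p}+\mu_{m+1-p'}.
\]
\end{proposition}

\begin{proof}
The conditions are necessary by Lemma~\ref{lem:Eproduct} and \eqref{eq:Hpk}. To prove that they suffice, we first construct some cocycles. For a complete flag $F$ in $W$, let $E_\lambda(F)\subseteq E_\lambda$ be the space of highest weight vectors for the stabilizer of $F$ in $\GL(W)$. Suppose that $F$ is the flag of an ordered basis
\begin{equation}\label{eq:split}
(b_1,\dots,b_{m-p},u_{m+1},b_{m-p+1},\dots,b_m),\qquad b_i\in U.
\end{equation}
Every $f\in E_\lambda(F)$ then has $\theta$-degree $\lambda_{m+1-p}$. Let $b_i^*$ be the dual basis of $U^*$, and put $\omega=b_{m-p+1}^*\cdots b_m^*$. Then $\omega f$ is a cocycle. Indeed, write $d=\sum_i b_i^*X_{b_i}$, where $X_{b_i}$ sends $u_{m+1}$ to $b_i$. We have $X_{b_i}f=0$ for $i\le m-p$, and $b_i^*\omega=0$ for $i>m-p$.

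Now assume that $\nu$ satisfies both conditions. Set
\[
(\lambda^1,\lambda^2,\lambda^3)=(\lambda,\mu,\nu^\vee),\qquad(p_1,p_2,p_3)=(p,p',m-p-p'),\qquad r_i=m+1-p_i.
\]
The second condition says that $\sum_i\lambda^i_{r_i}=n$. By Lemma~\ref{lem:Eproduct}, the first says that $E_{\lambda^1}E_{\lambda^2}E_{\lambda^3}$ is the top degree of $E$. The spaces $E_\lambda(F)$ span $E_\lambda$ as $F$ varies. So for $(F^1,F^2,F^3)$ in a nonempty Zariski open set, there are $f_i\in E_{\lambda^i}(F^i)$ with $f_1f_2f_3\ne0$.

The subspaces $F^i_{r_i}$ of dimension $r_i$ have codimensions $p_i$, with sum $m$. For general flags they therefore meet in a line which lies in none of the $F^i_{r_i-1}$. Acting by $\GL(W)$, we may assume that this line is $\C u_{m+1}$. Then $F^i=g_i\bar F^i$, where $\bar F^i$ has the form \eqref{eq:split} with $p=p_i$, and $g_i$ fixes $u_{m+1}$ and acts trivially on $W/\C u_{m+1}$.

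Put $\bar f_i=g_i^{-1}f_i$. It has $\theta$-degree $\lambda^i_{r_i}$, and $f_i-\bar f_i$ has only terms of larger $\theta$-degree. Since $E$ vanishes in $\theta$-degrees greater than $n$,
\[
\bar f_1\bar f_2\bar f_3=f_1f_2f_3\ne0.
\]
Let $\zeta_i=\omega_i\bar f_i$ be the corresponding cocycles. The form $\omega_i$ spans the top exterior power of the annihilator of $F^i_{r_i}\cap U$ in $U^*$. These three subspaces of $U$ have zero intersection, so their annihilators span $U^*$ and $\omega_1\omega_2\omega_3\ne0$. Hence $\int\zeta_1\zeta_2\zeta_3\ne0$.

Since $\zeta_3\in K_{\nu^\vee}$, the class of $\zeta_1\zeta_2$ has a nonzero component in $H^{p+p'}_\nu$. The product $H^p_\lambda H^{p'}_\mu$ is a subrepresentation of a multiplicity-free representation, so it contains $H_\nu^{p+p'}$.
\end{proof}

\subsection{Dimensions}\label{ss:dim}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
To a pair $(\lambda,p)$ attach
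\[
Z=\{\lambda_r+m+1-r: 1\le r\le m+1\},\qquad \ell=\lambda_{m+1-p}+p\in Z,\qquad Z'=Z\setminus\{\ell\}.
\]
This is a bijection onto the pairs $(\ell,Z')$ in which $0\le\ell\le m+n$ and $Z'$ is an $m$-element subset of $\{0,\dots,m+n\}\setminus\{\ell\}$. One recovers $p$ as the number of elements of $Z'$ below $\ell$.

Let $\Delta$ denote the product of the positive differences of a set. Weyl's formula and the hook-content formula give
\[
\dim\bS_{\lambda[p]}U=\frac{\Delta(Z')}{\prod_{a=0}^{m-1}a!},\qquad
\dim\bS_{\lambda^T}V=\frac{\Delta(Z)\prod_{a=0}^m(n+a)!}{\prod_{h\in Z}h!\,(m+n-h)!}.
\]
Put $w(h)=\binom{m+n}h(h-\ell)$ for $h\ge\ell$, and $w(h)=t\binom{m+n}h(\ell-h)$ for $h<\ell$. Since $\Delta(Z)=\Delta(Z')\prod_{h\in Z'}|h-\ell|$, formula \eqref{eq:kostant} gives
\[
t^p\dim H^p_\lambda=c\binom{m+n}{\ell}\Delta(Z')^2\prod_{h\in Z'}w(h).
\]
Up to sign, $\Delta(Z')$ is the determinant of $((h-\ell)^{i-1})_{i\in[m],\,h\in Z'}$. The Cauchy--Binet formula now gives
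\[
\sum_{Z'}\Delta(Z')^2\prod_{h\in Z'}w(h)=\det\Bigl(\sum_hw(h)(h-\ell)^{i+j-2}\Bigr)=\det\bigl(f_{i+j-1}(\ell,t)\bigr).
\]
Summing over $\ell$ proves the theorem. More precisely, the term indexed by $\ell$ is $\sum_pt^p\dim H_{p,\ell-p}$.
\end{proof}

\section{The ring structure of $\rH^\bullet(M,\cO_M)$}

In this section we prove Theorem~\ref{thm:main}. Whenever $0\le p\le m$ and $0\le k\le n$ are fixed, we write
\[
s=m-p,\qquad \kappa=(k^s,(-1)^p),\qquad\kappa'=((s+1)^k,0^{n-k}).
\]
Thus $\kappa=\lambda[p]$ and $\kappa'=\lambda^T$ for the rectangle $\lambda=(k^{s+1})$. A subscript $+$ denotes the augmentation ideal of an algebra.

\begin{example}
For $m=n=2$, the dimensions of the $H_{p,k}$ are as follows. The numbers of minimal generators are in parentheses.
\[
\begin{array}{c|ccc}
 &k=0&k=1&k=2\\\hline
p=0&16\ (4)&12\ (4)&1\ (0)\\
p=1&12\ (2)&34\ (9)&12\ (4)\\
p=2&1\ (0)&12\ (2)&16\ (1)
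\end{array}
\]
The row sums $29,58,29$ agree with \cite[Appendix A]{BGJRS}. All products of two elements of $Q_{1,1}$ are determined by the translates of the single relation
\[
(e_1\alpha_{21}\theta_1)(e_2\alpha_{12}\theta_2)=\alpha_{12}\alpha_{21}\,(e_1e_2\theta_1\theta_2).
\]
\end{example}

\subsection{Generators of $\rH^\bullet(M,\cO_M)$}

\begin{lemma}\label{lem:gen}
We have $Q_{p,k}=H^p_{(k^{s+1})}$ and $H_{p,k}=\Lambda\cdot Q_{p,k}$.
\end{lemma}

\begin{proof}
For $j\in J$, each term $e_i\alpha_{ij}$ of $d\theta_j$ is killed by $e_I$ or by $\alpha_{I^c,J}$. So $q_{I,J}$ is a cocycle. Its class is nonzero because
\[
\textstyle\int q_{I,J}\,q_{I^c,J^c}\,\alpha_{I,J}\,\alpha_{I^c,J^c}=\pm1.
\]
For $J=[k]$ it is a highest weight vector of weight $\kappa'$ for $\GL(V)$, so it lies in $K_{(k^{s+1})}$. Other sets $J$ are obtained by permutations. The first claim now follows from \eqref{eq:kostant}.

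Since $U\otimes V=H^0_{(1)}$, Proposition~\ref{prop:product} shows that $(U\otimes V)H^p_\lambda$ contains $H^p_\nu$ whenever $\nu\in\cP$ is obtained from $\lambda$ by adding a box outside row $s+1$. Every partition in \eqref{eq:Hpk} is reached from $(k^{s+1})$ by such steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We have $Q_{p,0}\subseteq(Q_{1,0})^p$. We also have $Q_{0,k}\subseteq(Q_{0,1})^k$, because $q_{\emptyset,J}=\pm\prod_{j\in J}q_{\emptyset,\{j\}}$. So the listed elements generate $H$, by Lemma~\ref{lem:gen}.

It remains to see that they are independent modulo $H_+^2$, and we can check this in each bidegree. It is clear in $H_{0,0}=\Lambda$. Let $(p,k)\in\Sigma$. By Lemma~\ref{lem:gen}, $Q_{p,k}$ is the part of $H_{p,k}$ of lowest $\alpha$-degree, namely $k(m-p)$. A product of elements of $H_+$ of bidegrees $(p_1,k_1)$ and $(p_2,k_2)$, with sum $(p,k)$, has $\alpha$-degree at least
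\[
k_1(m-p_1)+k_2(m-p_2)=k(m-p)+p_1k_2+p_2k_1.
\]
If neither bidegree is $(0,0)$, then $p,k\ge1$ and $p_1k_2+p_2k_1>0$. If one of them is $(0,0)$, the corresponding factor lies in $\Lambda_+$. In both cases the $\alpha$-degree of the product exceeds $k(m-p)$.
\end{proof}

\subsection{Relations among the generators}

\begin{lemma}\label{lem:valid}
The relations {\rm(R1)--(R3)} hold in $H$. In fact {\rm(R1)} holds for every $q\in H$.
\end{lemma}

\begin{proof}
Let $\iota_i=\partial/\partial e_i$. On $K$ we have
\[
x_{ia}=-e_a\iota_i+\sum_b\alpha_{ib}\frac{\partial}{\partial\alpha_{ab}},\qquad
y_{jb}=\theta_j\frac{\partial}{\partial\theta_b}+\sum_a\alpha_{aj}\frac{\partial}{\partial\alpha_{ab}}.
\]
In (R1) the terms containing $\partial/\partial\alpha_{ab}$ cancel, because $\alpha_{aj}$ and $\alpha_{ib}$ anticommute. What remains is
\[
\sum_a\alpha_{aj}x_{ia}+\sum_b\alpha_{ib}y_{jb}=-\sum_a\alpha_{aj}e_a\iota_i-\theta_jX_i=-(d\circ\theta_j\iota_i+\theta_j\iota_i\circ d),
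\]
and this operator vanishes on cohomology.

The binomial in (R2) holds in $K$, since $I^c=(I\cup I')^c\sqcup I'$ and $I'^c=(I\cup I')^c\sqcup I$. The other products in (R2) lie in bidegrees where $K$ is zero.

For (R3), put $q(v)=(u_1\otimes v)\cdots(u_{m+1}\otimes v)$ for $v\in V$. Each term of $\frac{d}{dt}q(v'+tv)|_{t=0}$ contains a factor $u_i\otimes v$, so its product with $q(v)$ is zero. Polarizing in $v'$ and $v$ gives (R3).
\end{proof}

We next identify the span of (R1). Let $\Omega$ be the endomorphism of $(U\otimes V)\otimes Q_{p,k}$ given by
\[
\Omega(\alpha_{ij}\otimes q)=\sum_a\alpha_{aj}\otimes x_{ia}q+\sum_b\alpha_{ib}\otimes y_{jb}q.
\]
If we write this space as $(\bS_\kappa U\otimes U)\otimes(\bS_{\kappa'}V\otimes V)$, then
\begin{equation}\label{eq:Omega}
\Omega=Y_1\otimes1+1\otimes Y_1.
\end{equation}

\begin{lemma}\label{lem:R1}
The image of $\Omega$ is the direct sum of
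\[
\bS_{\kappa+\varepsilon_1}U\otimes\bS_{\kappa'+\varepsilon_1}V\qquad\text{and}\qquad
\bS_{\kappa+\varepsilon_{s+1}}U\otimes\bS_{\kappa'+\varepsilon_{k+1}}V,
\]
where the first summand is omitted if $p=m$ or $k=0$, and the second if $p=0$ or $k=n$.
\end{lemma}

\begin{proof}
The steps from $\kappa$ have content $k$ (if $p<m$) and $-(s+1)$ (if $p>0$). The steps from $\kappa'$ have content $s+1$ (if $k>0$) and $-k$ (if $k<n$). By Lemma~\ref{lem:JM}, $\Omega$ acts by $\pm(k+s+1)$ on the two displayed summands and by zero on the others.
\end{proof}

\begin{lemma}\label{lem:R2}
For each pair in {\rm(R2)}, the left sides of the relations span $Q_{p,k}Q_{p',k'}\subseteq A$.
\end{lemma}

\begin{proof}
We may assume that $p+p'\le m$ and $k+k'\le n$. The line $\C q_{I,J}$ is preserved by the stabilizer in $L$ of the two subspaces spanned by $\{e_i\}_{i\in I}$ and $\{v_j\}_{j\in J}$. This gives an equivariant morphism
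\[
\mathcal G_{p,k}=\mathrm{Gr}(p,U^*)\times\mathrm{Gr}(k,V)\longrightarrow\mathbb P(Q_{p,k})
\]
whose image spans. The point of $\mathcal G_{p,k}\times\mathcal G_{p',k'}$ given by $I,J,I',J'$ has a dense $L$-orbit, namely the locus where both sums of subspaces are direct. A linear form on $Q_{p,k}\otimes Q_{p',k'}$ which kills the translates of $q_{I,J}\otimes q_{I',J'}$ therefore vanishes on the image of $\mathcal G_{p,k}\times\mathcal G_{p',k'}$, and so it is zero.
\end{proof}

\subsection{Presentation over $\Lambda$}

\begin{proposition}\label{prop:linear}
For $0\le p\le m$ and $0\le k\le n$, multiplication induces an isomorphism
\[
P:=(\Lambda\otimes Q_{p,k})\big/\Lambda\cdot\operatorname{im}\Omega\ \longrightarrow\ H_{p,k}.
\]
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{lem:valid} and surjective by Lemma~\ref{lem:gen}. We show that $\dim P\le\dim H_{p,k}$.

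Let $P_r$ be the image in $P$ of $\bigwedge^r(U\otimes V)\otimes Q_{p,k}$, and put
\[
\sT=\bS_\kappa U\otimes U^{\otimes r},\qquad\sT'=\bS_{\kappa'}V\otimes V^{\otimes r}.
\]
Pairing corresponding factors and multiplying gives a bilinear map $\beta\colon\sT\times\sT'\to P_r$ whose values span $P_r$. Anticommutativity in $\Lambda$ and \eqref{eq:Omega} give
\[
\beta(\sigma_aw,w')=-\beta(w,\sigma_aw'),\qquad\beta(Y_1w,w')=-\beta(w,Y_1w').
\]
By \eqref{eq:hecke} and induction, $\beta(Y_aw,w')=-\beta(w,Y_aw')$ for all $a$. So $\beta$ vanishes on $\sT(\gamma)\times\sT'(\gamma')$ unless $c_a(\gamma')=-c_a(\gamma)$ for all $a$. We call such a pair of paths \emph{matched}.

\smallskip
\emph{Step 1: every matched pair has the form $\gamma=(\lambda^a[p])_a$, $\gamma'=((\lambda^a)^T)_a$ for a chain
\[
(k^{s+1})=\lambda^0\subset\lambda^1\subset\dots\subset\lambda^r
\]
in $\cP$ which adds one box at a time, never in row $s+1$.}

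Suppose that the paths have reached $\lambda[p]$ and $\lambda^T$. The next step of $\gamma'$ adds a box to $\lambda$ in some row $l\le m+2$ and in one of the first $n$ columns. With $\lambda_{m+2}=0$, the content of this step is $-(\lambda_l+1-l)$. The next step of $\gamma$ raises some entry $i$ of $\lambda[p]$. Its content is $\lambda_{l'}+1-l'$, where $l'=i$ if $i\le s$, and $l'=i+1$ if $i>s$. The function $l\mapsto\lambda_l+1-l$ is strictly decreasing, so matching forces $l=l'$. Thus $l\le m+1$ and $l\ne s+1$, and the two steps come from the same box. This proves Step 1 by induction.

\smallskip
\emph{Step 2: for a matched pair, the span of $\beta(\sT(\gamma),\sT'(\gamma'))$ depends only on $\lambda^r$.}

Chains with a given endpoint are the standard tableaux of the skew shape $\lambda^r/\lambda^0$. Any two are connected by moves which exchange consecutive boxes $a,a+1$ that are both addable to $\lambda^{a-1}$. The contents of two such boxes differ by an integer $\delta=c_{a+1}(\gamma)-c_a(\gamma)$ with $|\delta|\ge2$.

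Let $(\hat\gamma,\hat\gamma')$ be the pair obtained by one move. By Lemma~\ref{lem:JM}, there are isomorphisms
\[
\varphi=\sigma_a-\delta^{-1}\colon\sT(\gamma)\to\sT(\hat\gamma),\qquad
\varphi'=\sigma_a+\delta^{-1}\colon\sT'(\gamma')\to\sT'(\hat\gamma').
\]
Take $w\in\sT(\gamma)$ and $w'\in\sT'(\gamma')$. The pair $(\hat\gamma,\gamma')$ is not matched, so $\beta(\varphi w,w')=0$. As operators on $\sT$ we have $\varphi^2=1-\delta^{-2}-2\delta^{-1}\varphi$. Therefore
\[
\beta(\varphi w,\varphi'w')=-\beta(\varphi^2w,w')=-(1-\delta^{-2})\,\beta(w,w').
\]
The scalar is nonzero, which proves Step 2.

\smallskip
By the two steps, $P$ is a sum of quotients of $\bS_{\lambda[p]}U\otimes\bS_{\lambda^T}V$, one for each $\lambda\in\cP$ with $\lambda_{s+1}=k$. Comparing with \eqref{eq:kostant} and \eqref{eq:Hpk} gives $\dim P\le\dim H_{p,k}$.
\end{proof}

\subsection{Completeness and minimality of the relations}

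\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Choose relations as in (iii), which is possible by Lemma~\ref{lem:R2}. Let $\cI\subseteq A$ be the ideal they generate, and put $R=A/\cI$. By (i) and Lemma~\ref{lem:valid} there is a surjection $R\to H$ preserving bidegrees. We prove that it is injective in each bidegree $(p,k)$.

\smallskip
\emph{The case $k=0$.} For $Q_{1,0}=U^*$, the relations (R1) say that $\sum_ie_i\alpha_{ij}=0$ for all $j$. So $R_{\bullet,0}$ is the quotient of $\bigwedge^\bullet U^*\otimes\Lambda$ by the ideal generated by the $d\theta_j$. This is $K_{\bullet,0}/dK_{\bullet,1}=H_{\bullet,0}$.

\smallskip
\emph{The case $p=0$, $k\ge1$.} The algebra $R_{0,\bullet}$ is defined by (R1) and (R3) alone, so $L$ acts on it. Let $D_k\subseteq R$ be the span of the products of $k$ elements of $Q_{0,1}$. Then $R_{0,k}=\Lambda D_k$.

Identify $Q_{0,1}$ with $S^{m+1}V$ as a representation of $\GL(V)$, sending $q_N$ to $\prod_{j\in N}v_j$. Then $D_k$ is a quotient of $(S^{m+1}V)^{\otimes k}$. The latter is the weight space of weight $((m+1)^k)$ for $\fgl(k)$ in
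\[
S^\bullet(\C^k\otimes V)=\bigoplus_\eta\bS_\eta\C^k\otimes\bS_\eta V.
\]
The relations (R3), placed in two adjacent factors, span the image in this weight space of the corresponding simple raising operator. Modulo the images of all simple raising operators, only the lowest weight line of each $\bS_\eta\C^k$ survives. Hence $D_k$ is a quotient of $\bS_{((m+1)^k)}V$. It is zero for $k>n$. For $k\le n$ its image in $H$ contains $Q_{0,k}$, so it maps isomorphically onto $Q_{0,k}$.

By Lemma~\ref{lem:R1}, the image of $\Omega$ on $(U\otimes V)\otimes D_k$ is irreducible, with highest weight vector $\alpha_{11}\otimes q_{\emptyset,\{1\}}\cdots q_{\emptyset,\{k\}}$. This vector maps to zero in $R$, because the same lemma for $k=1$ shows that $\alpha_{11}q_{\emptyset,\{1\}}$ lies in the span of (R1). Thus $R_{0,k}$ is a quotient of the module $P$ of Proposition~\ref{prop:linear}, and injectivity follows.

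\smallskip
\emph{The case $p,k\ge1$.} Consider a monomial of bidegree $(p,k)$ with at least two factors from the spaces $Q_{p',k'}$. These factors cannot all lie in $Q_{1,0}$, and they cannot all lie in $Q_{0,1}$. So two of them have bidegrees satisfying $p_1k_2+p_2k_1>0$. By the chosen relations (R2), their product in $R$ is zero or lies in $\Lambda Q_{p_1+p_2,k_1+k_2}$.

By induction on the number of such factors, $R_{p,k}=0$ if $p>m$ or $k>n$, and $R_{p,k}=\Lambda Q_{p,k}$ otherwise. In the latter case (R1) makes $R_{p,k}$ a quotient of $P$, and Proposition~\ref{prop:linear} again gives injectivity.

\smallskip
We have shown that $\cI$ is the kernel of $A\to H$, which proves (ii). All the relations lie in $A_+^2$, so $A_+\cI\subseteq A_+^3$. For (iii) it therefore suffices to show that the quadratic parts of the chosen relations are linearly independent. Those from (R2) and (R3) have independent components in $\bigoplus Q_{p,k}Q_{p',k'}$, by the way they were chosen. Those from (R1) have no such component, and they are independent elements of $\bigoplus(U\otimes V)Q_{p,k}$.
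\end{proof}

\section{Supertori with arbitrary periods}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
The first assertion is Proposition~\ref{prop:model}. For the inequality, consider the superalgebra $B'=B\otimes_\C\Lambda$ with odd periods $a_{ij}+t\alpha_{ij}$, where $t\in\C$. This gives a family of differentials, depending polynomially on $t$, on the bigraded vector space $K_{B'}$.

For $t=0$ the complex is $K_B\otimes_\C\Lambda$. For $t\ne0$, the substitution $\alpha_{ij}\mapsto a_{ij}+t\alpha_{ij}$ is a $B$-algebra automorphism of $B'$, and it identifies the complex with $B\otimes_\C K$. Upper semicontinuity of cohomology gives, in every bidegree,
\begin{equation}\label{eq:refined}
2^{mn}\dim\rH^\bullet(K_B)_{p,k}\ \ge\ \dim B\cdot\dim H_{p,k}.
\end{equation}
Summing over $k$ proves \eqref{eq:bound}.

If $B$ is free, then $B\otimes_\Lambda-$ is exact. So (a) implies (b), and it implies equality in \eqref{eq:bound} for all $p$, hence (d). Condition (b) implies (c) by Theorem~\ref{thm:main}(i). It remains to deduce (a) from either (c) or (d).

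Let $Z=\{b\in B: a_{ij}b=0\text{ for all }i,j\}$ be the socle of $B$ as a $\Lambda$-module, and let $Z_0=(\prod_{i,j}a_{ij})B\subseteq Z$. The formula for $d$ shows that
\[
\rH^\bullet(K_B)_{0,n}=Z\,\theta_1\cdots\theta_n.
\]
In particular $H_{0,n}$ is one-dimensional, and the image of $B\otimes_\Lambda H_{0,n}$ is $Z_0\,\theta_1\cdots\theta_n$.

The algebra $\Lambda$ is local and self-injective, with socle spanned by $\prod\alpha_{ij}$. So there are embeddings of $\Lambda$-modules
\[
\Lambda^{\oplus\dim Z_0}\hookrightarrow B\hookrightarrow\Lambda^{\oplus\dim Z}.
\]
The first is given by elements of $B$ whose products with $\prod a_{ij}$ form a basis of $Z_0$; it is injective because it is injective on the socle. The second is the injective hull.

Condition (c) gives $Z_0=Z$. Condition (d) forces equality in \eqref{eq:refined} for $(p,k)=(0,n)$. In either case $\dim B=2^{mn}\dim Z$, so the second embedding is an isomorphism and $B$ is free.
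\end{proof}

\end{document}
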